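\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{slashed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Geometric Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Cst}{\mathrm{C}^*_\epsilon}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Bdd}{\mathbb{B}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\Mish}{\mathcal{L}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\redd}{\mathrm{red}}
\renewcommand{\leq}{\leqslant}
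\renewcommand{\geq}{\geqslant}

\title{A short proof of the index obstruction on fiber bundles over aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a closed spin manifold fiber over an aspherical manifold whose fundamental group has finite asymptotic dimension.
Zeidler proved that if the Rosenberg index of the fiber is non-zero, then so is that of the total space.
We give a short proof of this theorem, for both the reduced and the maximal group $\mathrm{C}^*$-algebra.
It needs no Roe algebras, no partitioned manifold index theorem and no theorem on hypereuclidean manifolds.
The geometric input is one explicit homotopy of Bott projections.
The argument also applies in real $\K$-theory, and to base groups that embed coarsely into Hilbert space.
\end{abstract}

\section{Introduction}

The following data are fixed throughout this note.

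\begin{setup}\label{setup}
Let $N \hookrightarrow M \overset{\pi}{\twoheadrightarrow} B$ be a fiber bundle of closed connected manifolds, where $M$ is spin of dimension $m$ and $B$ is aspherical of dimension $q$.
The fundamental groups of $N$, $M$ and $B$ form an extension $1 \to \Lambda \to \Gamma \to G \to 1$.
Let $X$ be the universal covering of $B$, with a Riemannian metric lifted from $B$.
The group $\Gamma$ acts on $X$ through $G$, and $\pi$ lifts to a $\Gamma$-map $\tilde\pi \colon \tilde M \to X$ on the universal covering of $M$.
Choose $o \in X$ above the point $\pi(N)$, and a small open disk $U \subseteq X$ around $o$ that projects injectively to $B$.
\end{setup}

A trivialization of the bundle makes $N \times U$ an open subset of $M$, so $N$ inherits a spin structure.\footnote{Another choice of spin structure on $N$ would not affect what follows. It changes the Rosenberg index, up to sign, by the automorphism $\lambda \mapsto \chi(\lambda)\lambda$ of $\Cst\Lambda$, where $\chi \colon \Lambda \to \{\pm 1\}$ is a character.}
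Let $\Cst\Gamma$ be the reduced ($\epsilon = \redd$) or maximal ($\epsilon = \max$) group $\mathrm{C}^*$-algebra.
The \emph{Rosenberg index} $\alpha^\Gamma(M) \in \K_m(\Cst\Gamma)$ is the index of the Dirac operator twisted by the Mishchenko bundle $\Mish_M = \tilde M \times_\Gamma \Cst\Gamma$.
Equivalently, it is the image of the fundamental class of $M$ under assembly.
It vanishes if $M$ has a metric of positive scalar curvature~\cite{Ros83,Ros86}.

Hanke--Pape--Schick~\cite[Corollary~4.5]{HPS15} showed that the index of the fiber also obstructs such metrics on $M$, provided that $B$ is a surface and $\pi_2(N) = 0$.
Zeidler then obtained the following theorem, and our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem~1.5]{Zei17}}]\label{thm:main}
Let $\epsilon \in \{\redd, \max\}$, and assume in Geometric Setup~\ref{setup} that $G$ has finite asymptotic dimension.
Then
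\[
  \alpha^\Lambda(N) \neq 0 \in \K_{m-q}(\Cst\Lambda)
  \quad\Longrightarrow\quad
  \alpha^\Gamma(M) \neq 0 \in \K_m(\Cst\Gamma).
\]
Consequently, $\alpha^\Lambda(N) \neq 0$ rules out positive scalar curvature on $M$.
\end{thm}

The proof in~\cite{Zei17} has two substantial ingredients.
One is Dranishnikov's theorem that, for some $k$, there is a proper Lipschitz map $X \times \R^k \to \R^{q+k}$ of degree one~\cite[Theorem~3.5]{Dra06}.
The other is a multi-partitioned manifold index theorem for equivariant Roe algebras, which has since been generalized by Bunke--Ludewig~\cite[Corollary~4.59]{BL24}.
We use neither.
Starting from the definition of asymptotic dimension, we need only elementary homotopy theory, basic $\K$-theory including Bott periodicity, and the formal properties of the index pairing listed in Subsection~\ref{sec:pairing}.
The scalar field $\F$ may be $\mathbb{C}$ or $\R$; in the second case $\K$ denotes real $\K$-theory.

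\subsection{Slowly varying projections}

\begin{defi}
A \emph{parameter space} is a finite-dimensional Euclidean space $V \neq 0$ such that $8$ divides $q + \dim V$.
A \emph{Bott class} is a generator of $\K_0(\cont_0(U \times V)) \cong \Z$, or its image in $\K_0(\cont_0(X \times V))$ under extension by zero.
A matrix-valued function $p$ on $X \times V$ is \emph{$\delta$-Lipschitz along $X$} if $\|p(x,v) - p(y,v)\| \leq \delta\, d(x,y)$ in operator norm, for all $x,y \in X$ and $v \in V$.
\end{defi}

The hypothesis on $G$ enters only through the next statement, in which $+$ denotes unitization.

\begin{prop}\label{prop:bott}
Suppose that $G$ has finite asymptotic dimension.
For each $\delta > 0$ there are a parameter space $V$, an integer $k$ and a projection $p \in \Mat_k(\cont_0(X \times V)^+)$ such that $p$ is $\delta$-Lipschitz along $X$ and $[p] - [p(\infty)]$ is a Bott class.
\end{prop}

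Both $V$ and $k$ may depend on $\delta$, and no estimate is required along $V$.
This freedom is what makes the proof short.
We map $X$ into Hilbert space by a strongly contracting map $f$ with a coarse left inverse $r$, and replace the standard Bott projection $p_0(x,v)$ by
\[
  p_0\bigl(r(v),\, v - f(x)\bigr).
\]
The variable $x$ now appears only through $f(x)$, so the Lipschitz behavior of $r$ is irrelevant.
The model to keep in mind is the map $(x,v) \mapsto (v/\delta, v - \delta x)$ of the plane, which has determinant one.

The closest precursor is Dranishnikov's result that a uniformly contractible manifold of bounded geometry which embeds coarsely into Hilbert space is stably integrally hyperspherical~\cite[Theorem~2]{Dra99}.
Proposition~\ref{prop:bott} is a weak $\K$-theoretic form of it, and the use of a retraction and of a finite-dimensional subspace goes back to his proof.
His maps must also contract the Euclidean factor, which he arranges by means of tubular neighborhoods and linking numbers.
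The formula above replaces that step.
Bott elements centered at $f(x)$ are familiar from the work of Yu~\cite{Yu00}, and families with Lipschitz control in only one direction from that of Connes--Gromov--Moscovici~\cite{CGM93}.
Wang--Xie--Yu~\cite{WXY21} obtain Lipschitz representatives without a parameter space by developing a Lipschitz controlled $\K$-theory.

\subsection{Passing to the Rosenberg index}

In Section~\ref{sec:index} we attach an index to each projection over $X \times V$.
A Bott class is supported over $U$, where the bundle is a product, so its index is $\pm\alpha^\Lambda(N)$ by the product formula.
On the other hand, a sequence of projections whose Lipschitz constants along $X$ tend to zero commutes with $\Cst\Gamma$ modulo null sequences.
If $\alpha^\Gamma(M) = 0$, this forces almost all of their indices to vanish.
Together with Proposition~\ref{prop:bott}, these two observations prove the theorem.

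Working modulo null sequences is the method that Hanke--Schick~\cite{HS06,HS07} introduced for enlargeable manifolds; see also Kubota~\cite{Kub21}.
Those results concern the maximal completion, and the reduced case for enlargeable manifolds was treated with coarse geometry in~\cite{HKRS08}.
We handle both completions at once by working on the module that induces representations from $\Lambda$ to $\Gamma$~\cite{Rie74}.
Compare~\cite{Luo25} for a construction in codimension one that also covers both completions.

\begin{rem}
The proof applies whenever $G$ embeds coarsely into Hilbert space; see Remark~\ref{rem:hilbert}.
Products with such a base were studied by Engel--Wulff--Zeidler~\cite{EWZ19} using the stable Higson corona.
As a by-product, the original proof gives a homomorphism $\K_*(\Cst\Gamma) \to \K_{*-q}(\Cst\Lambda)$~\cite[Remark~1.8]{Zei17}.
We neither need nor construct such a map.
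\end{rem}

\begin{rem}
A recent preprint of Ma--Wang--Xie--Yu--Zhu~\cite[Theorem~1.3]{MWXYZ26} shows, for arbitrary $\Gamma$, that positive scalar curvature forces the Dirac class in $\mathrm{KO}^\Gamma_m(\underline{\mathrm{E}}\Gamma)$ to vanish.
That result concerns the domain of the assembly map, so it does not give the non-vanishing of $\alpha^\Gamma(M)$ asserted in Theorem~\ref{thm:main}.
\end{rem}

\section{Lipschitz representatives of the Bott class}\label{sec:bott}

\subsection{Maps to and from Hilbert space}

In this section $G$ has finite asymptotic dimension.
We fix $\delta > 0$ with $\delta \diam(B) \leq 1$.

\begin{lem}\label{lem:f}
There are an infinite-dimensional real Hilbert space $H$, a $\delta$-Lipschitz map $f \colon X \to H$ and a constant $R$ such that
\begin{enumerate}[(i)]
  \item $\|f(x) - f(y)\| < 3$ implies $d(x,y) \leq R$;
  \item $f$ takes each bounded set into a finite-dimensional subspace.
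\end{enumerate}
\end{lem}

\begin{proof}
Being quasi-isometric to $G$, the space $X$ has finite asymptotic dimension $a$.
This means that for every $L > 0$ it has a cover $\mathcal{S}$ by non-empty sets of uniformly bounded diameter which splits into $a+1$ families, distinct members of one family being at least $2L$ apart.
Define $f \colon X \to \ell^2(\mathcal{S})$ by the coordinates
\[
  f_S(x) = 3 \max\{0,\, 1 - d(x,S)/L\}, \qquad S \in \mathcal{S}.
\]
At most $a+1$ of them are non-zero at any point.
Hence $f$ has Lipschitz constant at most $3\sqrt{2a+2}/L$, which is less than $\delta$ for large $L$.
If $x \in S$, then $f_S(x) = 3$, so $\|f(x) - f(y)\| < 3$ forces $d(y,S) < L$.
This gives (i).
Since $X$ is proper and each family is $2L$-separated, a bounded set comes within distance $L$ of only finitely many members of $\mathcal{S}$.
This gives (ii).
Finally, enlarge $\ell^2(\mathcal{S})$ if it is finite-dimensional.
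\end{proof}

\begin{rem}\label{rem:hilbert}
Asymptotic dimension is not used again, and Lemma~\ref{lem:f} holds as soon as there is a coarse embedding $j \colon G \to H$.
Indeed, take $0 \leq \rho \in \cont_c^\infty(X)$ with $\sum_g \rho(g^{-1}x) = 1$.
The map $x \mapsto \sum_g \rho(g^{-1}x)\, j(g)$ is a Lipschitz coarse embedding that satisfies (ii), and a small positive multiple of it serves as $f$.
\end{rem}

Since $X$ is contractible, every free $G$-CW-complex has a $G$-map to $X$, and any two such maps are $G$-homotopic.
We use existence in the next lemma and uniqueness in the next subsection.

\begin{lem}\label{lem:r}
Let $W \subseteq H$ be the open $1$-neighborhood of $f(X)$.
There are a continuous map $r \colon W \to X$ and a constant $C$ such that $d(r(v),x) \leq C$ whenever $\|v - f(x)\| < 1$.
\end{lem}

\begin{proof}
Let $\Delta$ be the simplicial complex whose simplices are all non-empty finite subsets of $G$.
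The fundamental group of an aspherical manifold is torsion-free~\cite[Proposition~2.45]{Hat02}.
So $\Delta$ is a free $G$-CW-complex, and there is a $G$-map $b \colon \Delta \to X$.
Put
\[
  \lambda_g(v) = \max\{0,\, 2 - \|v - f(go)\|\},
  \qquad
  r(v) = b\left( \frac{\sum_g \lambda_g(v)\, g}{\sum_g \lambda_g(v)} \right).
\]
Given $x \in X$, choose $g_0$ with $d(x, g_0 o) \leq \diam(B)$, and let $\|v - f(x)\| < 1$.
Then $\lambda_{g_0}(v) > 0$ because $\delta \diam(B) \leq 1$.
Moreover, $\lambda_g(v) > 0$ implies $\|f(x) - f(go)\| < 3$ and hence $d(x,go) \leq R$.
So all $g$ that contribute to the sums lie in $g_0 F$, where $F$ is the finite set $\{g : d(o,go) \leq 2R\}$.
Thus $r$ is well defined and continuous on the open unit ball around $f(x)$.
It maps this ball into $g_0\, b(\Delta_F)$, where $\Delta_F$ is the simplex spanned by $F$.
As $b(\Delta_F)$ is compact and independent of $x$, the bound follows.
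\end{proof}

\subsection{Deforming the Bott projection}

We first recall that the standard Bott projection has a Lipschitz constant independent of the dimension.
Let $V$ be a parameter space, $n = q + \dim V$ and $k = 2^{n/2}$.
An irreducible Clifford module gives a linear map $c$ from $\R^{n+1}$ to the real symmetric $k \times k$ matrices with $c(y)^2 = \|y\|^2$.
The projection $y \mapsto \frac12(1 + c(y))$ on $S^n$ defines a half-spinor bundle, whose reduced class generates the reduced $\K$-theory of $S^n$ over either field~\cite{ABS64}.
This projection is $\frac12$-Lipschitz because $\|c(y)\| = \|y\|$.

Identify $U$ with the open unit ball of $\R^q$, so that $U \times V \subseteq \R^n$.
A rescaled exponential map wraps the ball of radius $\frac12$ in $\R^n$ once around $S^n$ and sends its boundary to a point.
It extends to an $8$-Lipschitz map $\R^n \to S^n$ that is constant outside this ball.
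Pull the projection back to $U \times V$ and extend it to $X \times V$ by its constant value $p_\infty$.
We obtain a projection $p_0$ such that $[p_0] - [p_\infty]$ is a Bott class and
\begin{gather}
  p_0(x,v) = p_\infty \quad \text{if $x \notin U$ or $\|v\| \geq \tfrac12$}, \label{eq:support}\\
  \|p_0(x,v) - p_0(x,v')\| \leq 4 \|v - v'\|. \label{eq:lip}
\end{gather}

\begin{proof}[Proof of Proposition~\ref{prop:bott}]
As $\delta$ is arbitrarily small, it suffices to achieve the Lipschitz constant $4\delta$.
Let $h_t \colon X \times X \to X$, $t \in [0,1]$, be a $G$-homotopy from the first projection to the second.
For $x \in X$ and $w \in H$ with $\|w\| < 1$, set
\[
  r_t(x,w) = h_t\bigl(x,\, r(f(x) + w)\bigr).
\]
The group $G$ acts cocompactly on $\{(x,y) : d(x,y) \leq C\}$, so Lemma~\ref{lem:r} shows that $d(r_t(x,w),x)$ is bounded uniformly in $t$, $x$ and $w$.
Hence there is a compact set $Z \subseteq X$ such that $r_t(x,w) \notin U$ whenever $x \notin Z$.
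Let $\Omega$ be a bounded open neighborhood of $Z$.
By Lemma~\ref{lem:f}(ii), there is a parameter space $V \subseteq H$ containing $f(\Omega)$.
Let $P \colon H \to V$ be the orthogonal projection.

For $(x,v) \in X \times V$ and $t \in [0,1]$, write $w = v - tPf(x)$ and define
\[
  p_t(x,v) =
  \begin{cases}
    p_0\bigl(r_t(x,w),\, w\bigr) & \text{if } \|w\| < 1,\\
    p_\infty & \text{if } \|w\| > \tfrac12.
  \end{cases}
\]
The two cases agree on their overlap by~\eqref{eq:support}, and for $t = 0$ the formula returns $p_0$.
We have $p_t(x,v) = p_\infty$ unless $x \in Z$ and $\|w\| \leq \frac12$, and these conditions define a compact set of triples $(t,x,v)$.
So $p_t$ is a homotopy of projections in $\Mat_k(\cont_0(X \times V)^+)$, and $[p_1] - [p_\infty]$ is a Bott class.

Now fix $v \in V$ and let $t = 1$.
For $x \in \Omega$ we have $f(x) + w = v$, and therefore
\[
  p_1(x,v) =
  \begin{cases}
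    p_0\bigl(r(v),\, v - f(x)\bigr) & \text{if } v \in W,\\
    p_\infty & \text{if } v \notin W.
  \end{cases}
\]
By~\eqref{eq:lip}, the function $p_1(\cdot,v)$ is $4\delta$-Lipschitz on $\Omega$.
It is constant on $X \setminus Z$.
These two open sets cover the geodesic space $X$, so it is $4\delta$-Lipschitz on all of $X$.
\end{proof}

\section{The index obstruction}\label{sec:index}

\subsection{The index pairing}\label{sec:pairing}

Let $Y$ be a spin manifold without boundary, not necessarily compact.
The $\K$-homology class $[\slashed{D}_Y]$ of its Dirac operator does not depend on the metric.
For every $\mathrm{C}^*$-algebra $A$, pairing with this class gives a homomorphism
\[
  \Ind_Y \colon \K_0(\cont_0(Y,A)) \to \K_{\dim Y}(A).
\]
(If $A$ is not separable, take the limit over its separable subalgebras.)
We use the following standard properties; see~\cite{Kas80} and~\cite[Chapters~9--11]{HR00}.
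\begin{enumerate}[(a)]
  \item $\Ind_Y$ is natural in $A$.
  \item If $Y' \subseteq Y$ is open, then $\Ind_{Y'}$ is extension by zero followed by $\Ind_Y$.
  \item Exterior products satisfy $\Ind_{Y \times Y'}(\xi \times \xi') = \pm \Ind_Y(\xi) \times \Ind_{Y'}(\xi')$.
  \item If $Y$ is an open disk, then $\Ind_Y$ is an isomorphism.
\end{enumerate}

Use a partition of unity to embed $\Mish_M$ isometrically into a trivial bundle $M \times (\Cst\Gamma)^l$.
The embedding has the form $[z,a] \mapsto s(z)a$, where $s \colon \tilde M \to (\Cst\Gamma)^l$ is a continuous column vector with
\begin{equation}\label{eq:s}
  s(z)^* s(z) = 1, \qquad s(\gamma z) = s(z)\gamma^{-1} \quad (\gamma \in \Gamma).
\end{equation}
The projection $ss^*$ descends to $M$, and $\alpha^\Gamma(M) = \Ind_M[ss^*]$.

\subsection{Indices of projections over the base}

Let $E$ be the Hilbert $\Cst\Lambda$-module obtained by completing $\F\Gamma \otimes_{\F\Lambda} \Cst\Lambda$.
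It is the orthogonal sum of one copy $E_g$ of $\Cst\Lambda$ for each coset $g \in G = \Gamma/\Lambda$, and $\Gamma$ acts on it by unitaries with $\gamma E_g = E_{\gamma g}$.
Write $\Bdd(E)$ and $\Cpt(E)$ for the adjointable and the compact operators on $E$.
The action of $\Gamma$ extends to a $*$-homomorphism $\Cst\Gamma \to \Bdd(E)$, which we omit from the notation.
For $\epsilon = \max$ this is the universal property.
For $\epsilon = \redd$ it holds because $\Bdd(E)$ acts faithfully on $E \otimes_{\Cst\Lambda} \ell^2\Lambda \cong \ell^2\Gamma$, where $\Gamma$ acts by the regular representation.

For a parameter space $V$, consider the following algebras of functions on $V$:
\[
  J_V = \cont_0(V,\Cpt(E)), \qquad A_V = J_V + \Bdd(E),
\]
where $\Bdd(E)$ stands for the constant functions.
The extension $0 \to J_V \to A_V \to \Bdd(E) \to 0$ splits, so $\K_*(J_V) \to \K_*(A_V)$ is injective.

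Given $u \in \cont_0(X \times V)^+$ and $x \in X$, define $u_x \in A_V$ by letting $u_x(v)$ act on $E_g$ as the scalar $u(g^{-1}x,v)$.
The map $u \mapsto u_x$ is a $*$-homomorphism that takes $\cont_0(X \times V)$ into $J_V$.
The element $u_x$ is norm continuous in $x$, because $u$ is uniformly continuous and $G$ acts isometrically.
It satisfies
\begin{equation}\label{eq:equiv}
  u_{\gamma x} = \gamma\, u_x\, \gamma^{-1} \quad (\gamma \in \Gamma).
\end{equation}
By~\eqref{eq:s} and~\eqref{eq:equiv}, the expression
\[
  \theta(u)(z) = s(z)\, u_{\tilde\pi(z)}\, s(z)^*
\]
is $\Gamma$-invariant in $z \in \tilde M$ and defines a $*$-homomorphism $\theta$ from $\cont_0(X \times V)^+$ to $\cont(M,\Mat_l(A_V))$.
We put
\[
  \tau = \Ind_M \circ\, \theta_* \colon \K_0(\cont_0(X \times V)^+) \to \K_m(A_V).
\]

\begin{lem}\label{lem:local}
If $\alpha^\Lambda(N) \neq 0$, then $\tau(\beta) \neq 0$ for every Bott class $\beta$.
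\end{lem}

\begin{proof}
The trivialization over $U$ identifies $\tilde\pi^{-1}(U)$ with $\tilde N \times U$ as a $\Lambda$-space, where $\tilde N$ is the universal covering of $N$.
Let $\Pi \in \Cpt(E)$ be the projection onto $E_1 = \Cst\Lambda$.
It commutes with $\Lambda$, so $s \Pi s^*$ descends from $\tilde N \times U$ to a projection-valued map $e \colon N \times U \to \Mat_l(\Cpt(E))$.
The map $[\tilde y, a] \mapsto s(\tilde y,o)a$, for $\tilde y \in \tilde N$ and $a \in E_1$, identifies $\Mish_N$ with the image of $e(\cdot,o)$.
Hence $[e(\cdot,o)]$ corresponds to $[\Mish_N]$ under the Morita equivalence between $\Cpt(E)$ and $\Cst\Lambda$.

Let $u \in \cont_0(U \times V)$.
Then $u_x = 0$ for $x \notin GU$.
Since the translates of $U$ are disjoint, $u_x = u(x,\cdot)\,\Pi$ for $x \in U$.
So $\theta(u)$ vanishes outside $N \times U \subseteq M$, and on this set
\[
  \theta(u)(y,x) = u(x,\cdot)\, e(y,x).
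\]
Contracting $U$ to $o$ in the argument of $e$ gives a homotopy from the restriction of $\theta$ to $\cont_0(U \times V)$ to the $*$-homomorphism $u \mapsto e(\cdot,o) \otimes u$.
Thus $\theta_*\beta$, regarded in $\K_0(\cont(M,J_V))$, is the extension by zero of $[\Mish_N] \times \beta$.
By (b) and (c), its index is
\[
  \pm\, \alpha^\Lambda(N) \times \Ind_U(\beta) \in \K_m(\Cst\Lambda \otimes \cont_0(V)) \cong \K_m(J_V).
\]
By (d), the class $\Ind_U(\beta)$ generates $\K_q(\cont_0(V)) \cong \K_{q + \dim V}(\F)$.
As $8$ divides $q + \dim V$, multiplication by this class is the Bott periodicity isomorphism, up to sign.
So the index is non-zero in $\K_m(J_V)$, and hence in $\K_m(A_V)$.
\end{proof}

\begin{lem}\label{lem:vanish}
For $i \geq 1$, let $V_i$ be a parameter space and let $p_i \in \Mat_{k_i}(\cont_0(X \times V_i)^+)$ be a projection that is $\frac1i$-Lipschitz along $X$.
If $\alpha^\Gamma(M) = 0$, then $\tau[p_i] = 0$ for all but finitely many $i$.
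\end{lem}

\begin{proof}
Put $A_i = \Mat_{k_i}(A_{V_i})$.
Let $\mathcal{A} = \prod_i A_i$ be the algebra of bounded sequences and $\mathcal{Q} = \mathcal{A}/\bigoplus_i A_i$ its quotient by the null sequences.
The algebra $\Cst\Gamma$ maps diagonally to both.
For $x \in X$, consider the projection $\mathbf{p}_x = ((p_i)_x)_i \in \mathcal{A}$.
Since $G$ acts isometrically,
\[
  \|(p_i)_x - (p_i)_y\| \leq d(x,y)/i.
\]
So $\mathbf{p}_x$ is continuous in $x$, and its image $\bar p \in \mathcal{Q}$ does not depend on $x$.
By~\eqref{eq:equiv}, it follows that $\bar p$ commutes with $\Gamma$.
Hence $\varphi(a) = a\bar p$ defines a $*$-homomorphism $\varphi \colon \Cst\Gamma \to \mathcal{Q}$.

The formula $z \mapsto s(z)\, \mathbf{p}_{\tilde\pi(z)}\, s(z)^*$ defines a projection in $\cont(M,\Mat_l(\mathcal{A}))$.
Its components are the $\theta(p_i)$, and its image over $\mathcal{Q}$ is $s \bar p s^* = \varphi(ss^*)$.
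By (a), its index $\xi \in \K_m(\mathcal{A})$ maps to $\tau[p_i]$ in $\K_m(A_i) \cong \K_m(A_{V_i})$, and to $\varphi_*\alpha^\Gamma(M) = 0$ in $\K_m(\mathcal{Q})$.
By exactness, $\xi$ comes from $\K_m(\bigoplus_i A_i) = \bigoplus_i \K_m(A_i)$.
So only finitely many $\tau[p_i]$ are non-zero.
\end{proof}

\subsection{The fiber bundle theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\alpha^\Gamma(M) = 0$.
Let $p_i$ be a projection given by Proposition~\ref{prop:bott} for $\delta = 1/i$.
Lemma~\ref{lem:vanish} applies both to the $p_i$ and to the constant projections $p_i(\infty)$.
So $\tau$ vanishes on the Bott class $[p_i] - [p_i(\infty)]$ for large $i$, and Lemma~\ref{lem:local} gives $\alpha^\Lambda(N) = 0$.
The assertion about scalar curvature follows from Rosenberg's vanishing theorem, recalled in the introduction.
\end{proof}

\end{document}
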